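\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\dist}{\mathrm{dist}}

\title{Hard word problems and non-embeddability for cellular automata groups, from one second-order rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short common proof of Salo's PSPACE-hardness and non-embedding theorems for groups of reversible cellular automata. On a group of at least stretched exponential growth, some finitely generated group of cellular automata has PSPACE-hard word problem and embeds in no $\Aut(B^{\Z^d})$. For $D>d$, some finitely generated subgroup of $\Aut(A^{\Z^D})$ does not embed in $\Aut(B^{\Z^d})$, even modulo central subgroups. The proof uses a reversible automaton in which a cell can stay zero for $2N+1$ steps only if its whole $N$-ball is zero at the middle step.
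\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated (f.g.) group and $A$ a finite alphabet. The reversible cellular automata on $A^G$ form a group $\Aut(A^G)$, and more generally each subshift of finite type (SFT) $X\subset A^G$ has an automorphism group $\Aut(X)$. Salo \cite{Sa25} showed that the growth of $G$ is reflected in the f.g.\ subgroups of $\Aut(X)$ in two ways: in the difficulty of their word problems, and in where they can be embedded. We reprove both results in their full generality. They are Theorems B, F, G and H of \cite{Sa25}. We do not treat its results on polynomial growth, partial shifts, the lamplighter group, or complexity upper bounds.

\subsection{The complexity-theoretic result}

A group has \emph{at least stretched exponential growth} if its $n$-ball has $\Omega(e^{n^\beta})$ elements for some $\beta>0$. A form of Grigorchuk's Gap Conjecture \cite{Gr14} predicts this for all f.g.\ groups that are not virtually nilpotent.

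\begin{maintheorem}[{\cite[Theorem B]{Sa25}}]\label{thm:hard}
Suppose the f.g.\ group $G$ has at least stretched exponential growth, and the SFT $X\subset A^G$ contains a point with finite support and trivial stabilizer. Then some f.g.\ subgroup of $\Aut(X)$ has PSPACE-hard word problem.
\end{maintheorem}

Every full shift on at least two symbols contains such a point.

\subsection{The non-embeddability results}

The first of the next two theorems answers a question of Hochman. The second, applied to a free group, answers one of Barbieri, Carrasco-Vargas and Rivera-Burgos \cite{BaCaRi25}.

\begin{maintheorem}[{\cite[Theorems F and G]{Sa25}}]\label{thm:dim}
Let $D>d\geq1$ and $|A|\geq2$. There is an f.g.\ group $\mathcal H\leq\Aut(A^{\Z^D})$ that embeds in $\Aut(B^{\Z^d})$ for no alphabet $B$. More generally, if $K\leq\Aut(A^{\Z^D})$ and $K'\leq\Aut(B^{\Z^d})$ are central, then $\mathcal HK/K$ does not embed in $\Aut(B^{\Z^d})/K'$.
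\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem H]{Sa25}}]\label{thm:growth}
For $G$ and $X$ as in Theorem~\ref{thm:hard}, some f.g.\ subgroup of $\Aut(X)$ embeds in none of the groups $\Aut(B^{\Z^d})$.
\end{maintheorem}

\subsection{The method and earlier work}

All three theorems need a short word that acts nontrivially only when a condition holds throughout a large region. In \cite{Sa25} such words come from \emph{ripple catching}, which sends two signals through a ranked cone, one level at a time. For this each cell stores its coordinates, and circuits verify them.

We use instead the reversible recurrence
\begin{equation}\label{eq:wave}
a^{t+1}_g+a^{t-1}_g=\bigvee_{h\sim g}a^t_h \pmod 2
\end{equation}
on a graph. If one vertex is zero for $|t|\leq N$, then its neighbors are zero for $|t|\leq N-1$, and so on. Thus a whole ball, whatever its size and shape, is tested by $2N+1$ observations of a single bit. This replaces ripple catching, together with the ranks, the stored coordinates and the circuits. We also need no conveyor belts, no encoding of Turing machines, and no description of the center of $\Aut(B^{\Z^d})$.

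From \cite{Sa25} we keep the overall plan: use controlled permutations, build markers from copies of a finite point, lay out quantifiers on a spanning tree of a net, and play simple groups against periodic points. The last step is phrased here as a bound on finite quotients, in the spirit of \cite{Bo10}.

The other tools are also borrowed. Equation~\eqref{eq:wave} is an instance of Fredkin's second-order construction \cite{ToMa90}, and time traces of second-order automata are studied in \cite{GaNeTh16}. Computing conjunctions by commutators is Barrington's method \cite{Ba89}, and Lemma~\ref{lem:and} is a simple case of the nearly linear simulation found by Cleve \cite{Cl91}. Lemma~\ref{lem:walk} is the three-register identity of Ben-Or and Cleve \cite{BeCl92}. Reading a bit before and after toggling it is standard in reversible circuits \cite{Ba95}, and Lemma~\ref{lem:tree} is the usual estimate for Strahler numbers \cite{EsLuSc14}. We prove everything we use, except textbook facts and the PSPACE-completeness of quantified Boolean formulas.

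\section{Definitions and conventions}

\subsection{Groups and subshifts}

The group $G$ is infinite and f.g., with left-invariant word metric $\dist$ and balls $B_r$ around $1_G$. It acts on $A^G$ by $(gx)_h=x_{g^{-1}h}$. The \emph{support} of $x$ is the set where it differs from a fixed symbol $0$. An \emph{automorphism} of a subshift is a homeomorphism commuting with $G$; it is given by a local rule of finite radius. If $X$ is an SFT, there is a \emph{window size} $m_0$ such that $x\in X$ as soon as $x$ agrees with some point of $X$ on each set of diameter at most $m_0$. Maps are composed from right to left.

\subsection{Sites, walks and events}

Fix integers $D\geq2$ and $r\geq1$, and put
\[ R=17r,\qquad k=4^D,\qquad \theta=1+1/D,\qquad\text{so that } 4k=k^\theta. \]
Implicit constants may depend on $G$, $D$ and $r$. We work in the auxiliary full shift $Y=(\Sigma\sqcup\{\varnothing\})^G$, where
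\[ \Sigma=\{\star,\square,1,\dots,D\}\times B_R\times\Z_2^3\times\Omega,\qquad \Omega=\Z_2^{k+3}. \]
The \emph{sites} of $y\in Y$ are the $g$ with $y_g\neq\varnothing$. Each site has a \emph{label}, a \emph{pointer}, three \emph{bits} $a_g,b_g,c_g$, and a \emph{register}. The label $\square$ is the \emph{blank}, and $1,\dots,D$ are \emph{digits}. If a site $h$ has pointer $p$ and $g=hp$ is a site, then $g$ is the \emph{parent} of $h$, and $h$ is a \emph{child} of $g$.

For sites, write $g\sim h$ if $\dist(g,h)\leq R$. If $1_G$ is a site, the sites reached from it in at most $N$ steps of $\sim$ are called \emph{$N$-near}. A point is \emph{sparse} if its sites are pairwise more than $8r$ apart.

A \emph{move} is a rule which, at a site $g$, reads the relative positions, labels and pointers of the sites in $gB_R$, and then either goes to one of these sites or fails. There are finitely many moves. A \emph{test} is a move that stays at $g$ if some condition holds, and fails otherwise. A \emph{walk} $w$ is a nonempty word of moves, performed from left to right. It \emph{succeeds} at $g$ if no move fails when it is started at $g$, and then $g\cdot w$ denotes its endpoint.

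An \emph{event} is a clopen set $E\subset Y$ of points with a site at $1_G$, such that membership in $E$ does not depend on any register. For $\pi\in\Sym(\Omega)$, the automorphism $\pi|E$ applies $\pi$ to the register of each $g$ at which $E$ \emph{holds}, meaning $g^{-1}y\in E$. We write just $\pi$ for the automorphism applying $\pi$ to all registers. Let $E_\star$ be the event that $1_G$ is a site with label $\star$ and $a$-bit $0$.

\subsection{The group $\Gamma$}

For a walk $w$ and distinct $p,q\in\{a,b,c\}$, let $e_{pq}(w)$ be the involution that adds $q_{g\cdot w}$ to $p_g$ at every site $g$ where $w$ succeeds. Let $f$ flip all $b$-bits. Finally define $F$ by
\[ (a_g,b_g)\mapsto\Big(b_g+\bigvee_{h\sim g}a_h,\ a_g\Big). \]
This is an automorphism, since from the image one recovers first $a$ and then $b$.

\begin{definition}
The group $\Gamma_0$ is generated by $F$, $f$ and the $e_{pq}(\mu)$ with $\mu$ a single move. The group $\Gamma$ is generated by these together with $\pi$ and $\pi|E_\star$ for $\pi\in\Sym(\Omega)$. We write $|\gamma|$ for the word norm in this finite generating set.
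\end{definition}

Elements of $\Gamma$ preserve sites, labels and pointers. Those of $\Gamma_0$ neither read nor change registers, so
\begin{equation}\label{eq:conj}
\gamma(\pi|E)\gamma^{-1}=\pi|\gamma E\qquad(\gamma\in\Gamma_0).
\end{equation}
A \emph{swap} is a permutation of $\Omega$ exchanging two coordinates. The \emph{cost} $\|E\|$ of an event is the largest word norm of $\tau|E$ over all swaps $\tau$, or $\infty$ if one of these is not in $\Gamma$. By \eqref{eq:conj}, $\|\gamma E\|\leq\|E\|+2|\gamma|$ for $\gamma\in\Gamma_0$.

\section{Testing a ball from its center}

For $N\geq1$, define the event
\[ Z_N=\bigcap_{|t|\leq N}F^tE_\star . \]

\begin{lemma}[Silence lemma]\label{lem:silence}
If $y\in Z_N$, then $a_g=0$ at every $N$-near site $g$.
\end{lemma}

\begin{proof}
Let $a^t$ denote the $a$-bits of $F^ty$. The $b$-bits of $F^ty$ are $a^{t-1}$, so \eqref{eq:wave} holds. By assumption $a^t_{1_G}=0$ for $|t|\leq N$. By \eqref{eq:wave} and induction on $i$, every $i$-near site $g$ has $a^t_g=0$ for $|t|\leq N-i$.
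\end{proof}

Next we bound the cost of $Z_N$.

\begin{lemma}\label{lem:and}
Any $k$ events satisfy $\|E_1\cap\dots\cap E_k\|\leq4\sum_i\|E_i\|+4$.
\end{lemma}

\begin{proof}
Given a swap $\tau$, number the coordinates of $\Omega$ as $0,\dots,k+2$ so that $\tau$ exchanges the last two. Let $\tau_i$ exchange coordinates $i-1$ and $i$. Let $\nu$ flip coordinate $0$, and let $\eta$ apply $\tau$ if coordinate $k$ equals $1$. Put $\alpha=(\tau_k|E_k)\cdots(\tau_1|E_1)$.

At a given site, let $j\geq0$ be maximal such that $E_1,\dots,E_j$ all hold. There $\alpha$ carries coordinate $0$ to coordinate $j$, so $\alpha\nu\alpha^{-1}$ flips coordinate $j$. This flip commutes with $\eta$ if $j<k$, and its commutator with $\eta$ is $\tau$ if $j=k$. Hence
\[ \tau|(E_1\cap\dots\cap E_k)=(\alpha\nu\alpha^{-1}\eta)^2. \qedhere \]
\end{proof}

Applying the lemma in $\lceil\log_km\rceil$ rounds, with repeated events as padding, shows that an intersection of $m$ events of cost at most $\ell$, where $\ell\geq1$, has cost $O(m^\theta\ell)$.

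\begin{lemma}\label{lem:cost}
We have $\|Z_N\|=O(N^\theta)$.
\end{lemma}

\begin{proof}
Let $J_j=\bigcap_{0\leq t<k^j}F^tE_\star$. Then $J_{j+1}=\bigcap_{0\leq i<k}F^{ik^j}J_j$, so
\[ \|J_{j+1}\|\leq4k\big(\|J_j\|+2k^{j+1}\big)+4. \]
Thus $\|J_j\|/(4k)^j$ increases by $O(4^{-j})$ at step $j$, and $\|J_j\|=O(k^{j\theta})$. Take $j$ with $k^j\leq2N+1<k^{j+1}$. The integer interval $[-N,N]$ is a union of $k$ intervals of $k^j$ points each, so $Z_N$ is an intersection of $k$ events $F^tJ_j$ with $|t|\leq N$. Apply Lemma~\ref{lem:and} once more.
\end{proof}

To test other conditions, we add their truth values to the $a$-bits. Let $\chi_w$ be the involution that flips $a_g$ at every site $g$ where the walk $w$ succeeds.

\begin{lemma}\label{lem:walk}
For every walk $w$ we have $\chi_w\in\Gamma_0$ and $|\chi_w|=O(|w|^2)$.
\end{lemma}

\begin{proof}
If $\{p,o,q\}=\{a,b,c\}$, then
\[ e_{pq}(ww')=\big(e_{po}(w)\,e_{oq}(w')\big)^2. \]
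Indeed, the right side restores $o$. Where $w$ succeeds, it adds to $p_g$ both the altered and the original value of $o_{g\cdot w}$. Their sum is $q_{g\cdot ww'}$ if $ww'$ succeeds at $g$, and $0$ otherwise. By repeated halving, $e_{pq}(w)$ is a product of at most $4^{\lceil\log_2|w|\rceil}$ generators of $\Gamma_0$. In the same way, $\chi_w=(e_{ab}(w)f)^2$.
\end{proof}

Let $W$ be a finite set of walks, which we think of as forbidden. A \emph{model} of $W$ is a sparse point with label $\star$ at $1_G$ and all bits zero, in which no walk of $W$ succeeds at any site.

\begin{proposition}\label{prop:test}
Let $W$ consist of $m\geq1$ walks of length at most $\ell$, and put
\[ U=U(N,W)=Z_N\cap\bigcap_{w\in W}\chi_wZ_N . \]
\begin{enumerate}
\item In every point of $U$, the site $1_G$ has label $\star$, and no walk of $W$ succeeds at an $N$-near site.
\item Every model of $W$ lies in $U$.
\item We have $\|U\|=O(m^\theta(N^\theta+\ell^2))$. For each swap $\tau$, a word for $\tau|U$ can be computed in time polynomial in $N+m+\ell$.
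\end{enumerate}
\end{proposition}

\begin{proof}
If $y\in U$ and $w\in W$, then both $y$ and $\chi_wy$ have zero $a$-bits at all $N$-near sites by Lemma~\ref{lem:silence}. This gives (1). A model lies in $E_\star$ and is fixed by $F$ and by every $\chi_w$ with $w\in W$, which gives (2). Item (3) follows from Lemmas~\ref{lem:and}--\ref{lem:walk}, whose words are given by explicit recursions.
\end{proof}

\section{Markers}

We now make $\Gamma$ act on the subshift of interest.

\begin{lemma}\label{lem:markers}
Suppose $|B_n|/n\to\infty$, and the SFT $X\subset A^G$ contains a point $z$ with finite support and trivial stabilizer. Fix $D$. For all large $r$ there is a homomorphism $\iota:\Gamma\to\Aut(X)$ such that $\iota(\gamma)\neq1$ whenever $\gamma$ moves a sparse point.
\end{lemma}

\begin{proof}
Let $m_0$ be a window size. The zero point is a limit of translates of $z$, so it lies in $X$. Points of $X$ whose supports are pairwise more than $m_0$ apart can therefore be superposed to give a point of $X$, which we write as their sum. Let $z^0$ and $z^1$ be such sums of two and of three translates of $z$. Choose $m>m_0$ such that $z,z^0,z^1$ are supported in $B_m$, and let $r\geq7m$.

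\textbf{The markers.} Let $P\ni1_G$ be a maximal subset of $B_{r+6m}$ with pairwise distances at least $5m$. For each $\sigma:P\setminus\{1_G\}\to\{0,1\}$ vanishing outside $B_{r-m}$, put
\[ z_\sigma=z+\sum_{p\in P\setminus\{1_G\}}pz^{\sigma(p)}\in X. \]
These points have three properties.
\begin{itemize}
\item[(a)] They are supported in $B_{2r}$, and they agree outside $B_r$.
\item[(b)] Each element of $B_{r+6m}$ is within $6m$ of the support of each $z_\sigma$.
\item[(c)] If $gz_\sigma=z_{\sigma'}$, then $g=1_G$ and $\sigma=\sigma'$.
\end{itemize}
Here (a) is clear, and (b) follows from the maximality of $P$. For (c), the summands have supports of diameter at most $2m$, lying at least $3m$ apart, so the sum determines them. Among them $z$ has strictly the fewest nonzero symbols. Hence $gz=z$, and (c) follows.

The $5m$-balls around $P\cap B_{r-m}$ cover $B_{r-6m}$, so the number of functions $\sigma$ is at least $2^{|B_{r-6m}|/|B_{5m}|-1}$. This exponent is superlinear in $r$, whereas $\log|\Sigma|$ is at most linear in $r$. For large $r$ we may thus identify $\Sigma$ with a set of such functions.

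\textbf{Markers are far apart.} Say that $\sigma\in\Sigma$ \emph{occurs} at $g$ in $x\in A^G$ if $x$ agrees with $gz_\sigma$ on $gB_{6r}$. Suppose that also $\sigma'$ occurs at $h$, and $\dist(g,h)\leq7r$. Some point of a geodesic from $h$ to $g$ is within $r+6m$ of $h$ and within $6r-6m$ of $g$. By (b), the support of $hz_{\sigma'}$ has an element $q\in gB_{6r}$. Then $x_q\neq0$, so $q\in gB_{2r}$, and $\dist(g,h)\leq4r$. Now both $gB_{6r}$ and $hB_{6r}$ contain $gB_{2r}\cup hB_{2r}$, so $gz_\sigma=hz_{\sigma'}$. By (c), $g=h$ and $\sigma=\sigma'$. Thus distinct occurrences are more than $7r$ apart.

\textbf{The action.} Define $\delta:X\to Y$ by writing $\sigma$ where $\sigma$ occurs, and $\varnothing$ elsewhere. If $y$ has the same sites as $\delta(x)$, form $x[y]$ from $x$ by overwriting $gB_r$ with the contents of $gz_{y_g}$, for every site $g$.

By (a) and the separation of occurrences, $y_g$ occurs at $g$ in $x[y]$. Any other occurrence in $x[y]$ would be more than $7r$ from all sites, and hence already present in $x$, which is impossible. So $\delta(x[y])=y$. A set of diameter at most $m_0$ either misses all overwritten balls or lies in $gB_{6r}$ for a site $g$. So $x[y]\in X$.

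Put $\iota(\gamma)x=x[\gamma\delta(x)]$. This map is continuous and commutes with $G$. Since $x[\delta(x)]=x$ and $x[y][y']=x[y']$, we obtain a homomorphism $\iota$ with $\delta\circ\iota(\gamma)=\gamma\circ\delta$.

It remains to see that each sparse $y$ is in the image of $\delta$. Let $x=\sum_ggz_{y_g}$, summed over the sites of $y$. Then $y_g$ occurs at $g$, since the other summands vanish on $gB_{6r}$. Any occurrence is within $2r$ of a nonzero symbol, hence within $4r$ of a site, hence at that site. So $\delta(x)=y$.
\end{proof}

From now on $r$ and $\iota$ are as in this lemma. The registers of a model can be chosen freely, so Proposition~\ref{prop:test}(2) gives:
\begin{equation}\label{eq:nontrivial}
\text{if $W$ has a model, then }\iota\big(\pi|U(N,W)\big)\neq1\text{ for all $N$ and all }\pi\neq1 .
\end{equation}

\section{Non-embedding results}

\subsection{Addresses}

Let $\uparrow$ be the move to the parent, which fails if there is none. Let $s$ act as $\uparrow$ at blank sites and stay put at all others. Let $[\lambda]$ test that the label is $\lambda$, and let $[?]$ test that it is a digit. Given $L\geq0$, define walks $w_u$ for $u\in\{1,\dots,D,?\}^*$ by
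\[ w_\epsilon=s^L\,[\star],\qquad w_{ui}=s^L\,[i]\uparrow w_u , \]
where $\epsilon$ is the empty word. A site has \emph{address} $u\in\{1,\dots,D\}^*$ if $w_u$ succeeds there. So the address lists the digits on the way down from a star, ignoring runs of at most $L$ blanks.

A site has at most one address, since the tests for different labels exclude each other. If a site has address $u$, then a child of it labeled with the digit $i$ has address $ui$. If $u$ contains question marks, then $w_u$ succeeds exactly at the sites whose address is obtained by filling them in with digits.

\subsection{The obstruction}

For a nonempty event $U$, the group $H_U=\{\pi|U:\pi\in\Alt(\Omega)\}$ is nonabelian and simple. Every element of $\Alt(\Omega)$ is a product of boundedly many conjugates of a swap. So if $\|U\|<\infty$, then $H_U\leq\Gamma$, and its elements have norm $O(\|U\|)$.

\begin{lemma}\label{lem:obstruction}
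Let $K'$ be central in $\mathcal G=\Aut(B^{\Z^d})$, and let $\varphi:\Gamma\to\mathcal G/K'$ be a homomorphism. There is a constant $C$ with the following property, for all $N$ and $L$. Let $U\subset Z_N$ be an event of finite cost with $\varphi(H_U)\neq1$. Let $V$ be a finite set of words, each of which is the address of an $N$-near site in every point of $U$. Then $|V|\leq C\|U\|^d$.
\end{lemma}

\begin{proof}
We find a small finite quotient in which $H_U$ survives, and then show that any such quotient is large.

By simplicity, $\varphi$ is injective on $H_U$. Choose noncommuting $h_1,h_2\in H_U$. Using fixed lifts to $\mathcal G$ of the images of the generators, lift $\varphi(h_1),\varphi(h_2)$ to $\tilde h_1,\tilde h_2\in\mathcal G$. Their commutator is nontrivial and has radius $\rho=O(\|U\|)$. It changes the central symbol of some pattern on $[-\rho,\rho]^d$, so it acts nontrivially on the set $\Pi$ of $(2\rho+1)\Z^d$-periodic points.

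Let $Q$ be the image of $\mathcal G$ in $\Sym(\Pi)$, modulo the image of $K'$. On $\Pi$, the map $\tilde h_2$ commutes with $K'$ but not with $\tilde h_1$, so $\tilde h_1$ is nontrivial in $Q$. Hence the composite $\psi:\Gamma\to\mathcal G/K'\to Q$ is injective on $H_U$. Also $|Q|\leq(|B|^{(2\rho+1)^d})!$, so
\[ \log_2\log_2|Q|=O(\|U\|^d). \]

For $I\subset V$ let $\chi_I=\prod_{u\in I}\chi_{w_u}$. If $I\neq\emptyset$ and $y\in U$, then $\chi_Iy$ has a nonzero $a$-bit at an $N$-near site, so $\chi_Iy\notin U$; here we use Lemma~\ref{lem:silence} and the uniqueness of addresses. As $\chi_I\chi_{I'}=\chi_{I\triangle I'}$, the $2^{|V|}$ events $\chi_IU$ are pairwise disjoint. The groups $H_{\chi_IU}$ therefore commute with each other, and by \eqref{eq:conj} they are conjugate to $H_U$ in $\Gamma$. Their images under $\psi$ are pairwise commuting nonabelian simple groups, and so generate their direct product. Thus $|Q|\geq2^{2^{|V|}}$.
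\end{proof}

\subsection{Free abelian groups}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take $G=\Z^D$ with its standard generators $\vec e_1,\dots,\vec e_D$, and let $X=A^G$, $L=0$ and $\mathcal H=\iota(\Gamma)$. Let $W$ consist of one test, which succeeds at the sites violating the following rule:
\begin{quote}
A site labeled $\star$ has children with each of the labels $1,\dots,D$. A site labeled with the digit $i$ has children with each of the labels $i,\dots,D$.
\end{quote}
This $W$ has a model with sites $9r\vec v$ for $\vec v\in\N^D$. Give the origin the label $\star$ and the pointer $\vec0$. For $\vec v\neq\vec0$, use as label the largest $i$ with $v_i>0$, and as pointer $-9r\vec e_i$.

Let $U=U(N,W)$. By Proposition~\ref{prop:test}, $\|U\|=O(N^\theta)$, and in each point of $U$ the rule holds at all $N$-near sites. By induction on length, every nondecreasing word of at most $N$ digits is then the address of an $N$-near site. There are $\binom{N+D}{D}\geq N^D/D!$ such words.

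By \eqref{eq:nontrivial}, $\iota(H_U)$ is nonabelian simple, so it meets the central subgroup $K$ trivially. An embedding of $\mathcal HK/K$ in $\Aut(B^{\Z^d})/K'$ would thus give a homomorphism $\varphi$ on $\Gamma$ with $\varphi(H_U)\neq1$ for all $N$. Lemma~\ref{lem:obstruction} then yields $N^D=O(N^{\theta d})$. This is false, since $\theta d\leq(1+1/D)(D-1)<D$.
\end{proof}

\section{Groups of stretched exponential growth}

Let $G$ and $X$ be as in Theorem~\ref{thm:hard}, and take $D=2$.

\subsection{Finding a tree}

In a rooted tree, call every vertex \emph{$0$-rich}. Call a vertex \emph{$(i+1)$-rich} if it or one of its descendants has two $i$-rich children.

\begin{lemma}\label{lem:tree}
There is a polynomial $L(n)$ with positive integer coefficients such that for each $n\geq1$ there is a tree of height at most $L(n)$ with the following properties. Its vertices are elements of $G$, pairwise more than $8r$ apart. Its edges have length at most $R$. Its root is $1_G$, and is $n$-rich.
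\end{lemma}

\begin{proof}
Take a maximal subset of $G$ containing $1_G$ with pairwise distances greater than $8r$. Make it a graph by joining elements at distance at most $R=17r$. Replacing the points of a geodesic by nearest vertices shows that each element of $B_L$ is within $8r$ of the graph's $L$-ball around $1_G$. A breadth-first spanning tree of that ball thus has at least $|B_L|/|B_{8r}|$ vertices. Its height is at most $L$, and each vertex has at most $\Delta=|B_R|$ children. Put $M=\Delta(L+1)$.

We claim that if $v$ is not $i$-rich, then its subtree has fewer than $M^i$ vertices. For $i=0$ this is vacuous. Suppose $v$ is not $(i+1)$-rich. By induction we may assume that it is $i$-rich. The $i$-rich vertices of its subtree then form a single path starting at $v$, and induction applies to the subtrees hanging off this path. So the subtree of $v$ has at most $(L+1)(1+\Delta(M^i-1))<M^{i+1}$ vertices, proving the claim.

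It therefore suffices that $|B_L|/|B_{8r}|\geq M^n$. Take $L=Cn^{\lceil2/\beta\rceil}$ with $C$ a large integer. Then $L^\beta\geq nL^{\beta/2}$, whereas $\log M^n=O(n\log L)$, so the growth assumption gives the inequality.
\end{proof}

\subsection{PSPACE-hardness}

It is PSPACE-complete to decide the truth of a quantified Boolean formula
\[ \Phi=Q_1x_1\cdots Q_nx_n\ (C_1\wedge\dots\wedge C_m), \]
where $Q_i\in\{\forall,\exists\}$ and each clause $C_j$ is a disjunction of literals \cite{St76}. We use the digits $1,2$ as truth values, and discard tautological clauses. The assignments falsifying $C_j$ are then the fillings of a single word $u_j\in\{1,2,?\}^n$.

The formula is true if and only if it has a \emph{strategy}. By this we mean a set $S\subset\{1,2\}^{\leq n}$ containing $\epsilon$, whose words of length $n$ satisfy all clauses, and such that for each $u\in S$ of length $i<n$, the set $S$ contains both of $u1,u2$ if $Q_{i+1}=\forall$, and at least one of them if $Q_{i+1}=\exists$.

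Call a site \emph{$\forall$-stuck} if it has no blank child and at least one of the labels $1,2$ is missing among its children. Call it \emph{$\exists$-stuck} if it has no blank child and both are missing. Set $L=L(n)$ and $N=n(L+1)$. Let $W_\Phi$ consist of the following walks:
\begin{itemize}
\item[(W1)] $s^L[\square]$;
\item[(W2)] for $0\leq i<n$, the test for being $Q_{i+1}$-stuck, followed by $w_{?^i}$;
\item[(W3)] $w_{u_j}$ for $1\leq j\leq m$.
\end{itemize}
Put $U_\Phi=U(N,W_\Phi)$.

\begin{lemma}\label{lem:qbf}
In each point of $U_\Phi$, the addresses of the $N$-near sites include a strategy for $\Phi$. Conversely, if $\Phi$ is true, then $W_\Phi$ has a model.
\end{lemma}

\begin{proof}
Fix a point of $U_\Phi$. By Proposition~\ref{prop:test}(1), no walk of $W_\Phi$ succeeds at an $N$-near site. Let $S$ consist of the words $u$ with $|u|\leq n$ that are addresses of non-blank $|u|(L+1)$-near sites. It contains $\epsilon$, and by (W3) its words of length $n$ satisfy all clauses.

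Suppose $g$ witnesses $u\in S$, where $|u|=i<n$. Descend from $g$ through blank children for as long as possible. After $L+1$ such steps we would be at an $N$-near site where (W1) succeeds. So we stop after at most $L$ steps, at a site $g'$ with no blank child. The moves $s^L$ lead from $g'$ to $g$, so $g'$ also has address $u$. By (W2) it is not $Q_{i+1}$-stuck, and its children witness the required extensions of $u$. Hence $S$ is a strategy.

Conversely, let $S$ be a strategy, and take the tree of Lemma~\ref{lem:tree}. Give $g_\epsilon=1_G$ the label $\star$ and the pointer $1_G$. Suppose an $(n-|u|)$-rich vertex $g_u$ has been chosen, with $u\in S$ and $|u|<n$. Pick a vertex $v$ in its subtree with two $(n-|u|-1)$-rich children $v_1,v_2$. Label the path from $g_u$ to $v$, excluding $g_u$, with blanks. For each digit $i$ with $ui\in S$, put $g_{ui}=v_i$ and label it $i$.

Let the labeled vertices be the sites, with all bits zero, and let each non-root site point to its parent in the tree. This point is sparse. The walk (W1) never succeeds, since the height is at most $L$. For $|u|<n$, the sites from $g_u$ to $v$ have address $u$ and are not $Q_{|u|+1}$-stuck. The remaining sites have satisfying assignments as addresses. So (W2) and (W3) never succeed either.
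\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a swap $\tau$. By Proposition~\ref{prop:test}(3), a word for $\tau|U_\Phi$ can be computed from $\Phi$ in polynomial time. If $\Phi$ is false, then $U_\Phi$ is empty by Lemma~\ref{lem:qbf}, and the word is trivial. If $\Phi$ is true, then its image under $\iota$ is nontrivial by Lemma~\ref{lem:qbf} and \eqref{eq:nontrivial}. As PSPACE is closed under complement, $\iota(\Gamma)$ has PSPACE-hard word problem.
\end{proof}

\subsection{Non-embeddability}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\Phi$ have $n$ universal quantifiers and no clauses, and let $U=U_\Phi$. Then $\|U\|$ is polynomially bounded in $n$. By Lemma~\ref{lem:qbf}, all words of $\{1,2\}^n$ are addresses of $N$-near sites in every point of $U$. Since $\Phi$ is true, $\iota(H_U)\neq1$ by \eqref{eq:nontrivial}. If $\iota(\Gamma)$ embedded in $\Aut(B^{\Z^d})$, Lemma~\ref{lem:obstruction} would bound $2^n$ by a polynomial in $n$.
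\end{proof}

\section{An open question}

Proposition~\ref{prop:test} holds on every infinite f.g.\ group. Stretched exponential growth is needed only in Lemma~\ref{lem:tree}, where it supplies a tree whose size can be certified by a few short walks. Our argument therefore leaves the following open.

\begin{question}
Can Theorem~\ref{thm:growth} be proved for all groups of superpolynomial growth, without assuming the Gap Conjecture?
\end{question}

\end{document}
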